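\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{parskip}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\homog}{n\text{--homog--}\jcal_0\Top}
\newcommand{\lmod}{\text{--mod}}
\newcommand{\tors}{\text{tors--}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
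\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\title{A Short Classification of Rational Homogeneous Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Barnes's theorem that the rational
$n$-homogeneous functors of orthogonal calculus are Quillen equivalent to
torsion $\h^*(\B SO(n))[O(n)/SO(n)]$--modules. We assume neither the integral
classification of homogeneous functors nor the Greenlees--Shipley
classification of free rational $O(n)$-spectra. Their place is taken by a
calculation with Stiefel manifolds, the formality of chains on $O(n)$ and the
Poincar\'e lemma.
\end{abstract}

\section{Introduction}

The layers of the Taylor tower in Weiss's orthogonal calculus \cite{Wei95} are
homogeneous functors from vector spaces to based spaces. Barnes \cite{Bar17}
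built a model category of rational $n$-homogeneous functors and proved it Quillen
equivalent to a category of torsion modules over a twisted polynomial ring.

That proof has three stages. The first is the integral classification of Barnes
and Oman \cite{BO13}, which reaches spectra with an $O(n)$-action by two Quillen
equivalences, through an intermediate category of equivariant diagrams with its
own stable model structure. The second shows that the $n$-homogeneous model
structure is left proper and cellular, and then localises all three categories.
The third is the theorem of Greenlees and Shipley \cite{GS14}. This is a chain of
five further equivalences, several of them zig-zags, which rests on equivariant
ring spectra, cellularisation, an Eilenberg--Moore theorem and an Adams spectral
sequence.

In this paper we replace each stage by a direct argument. We compute the stable
endomorphisms of the single functor $V \mapsto S^{\rr^n \otimes V}$, and the
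Freudenthal and Blakers--Massey theorems then identify the integral homotopy
theory. We obtain the rational model structure by coning off Moore spaces, with
no need for left properness or cellularity. The largest saving is in the third
stage. The Pontryagin and Euler classes allow us to replace $O(n)$ rationally by
a split extension of a group of order two by a simplicial \emph{abelian} group.
The chain algebra of such a group is visibly formal, and one explicit Quillen
equivalence leads from there to torsion modules.

What we take from orthogonal calculus is listed in Section \ref{sec:calc}. From
Greenlees and Shipley we take only the model structure on torsion modules that
appears in the statement. We also use general facts about model categories and
$\infty$-categories, which are stated where they are needed.

Several of the ideas have appeared before. Lemma \ref{lem:end} is the free case
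of \cite[Example 5.7]{Wei95}, and we prove it by Weiss's induction. Barnes,
K\c{e}dziorek and Taggart \cite{BKT25} combine that example with Morita theory to
classify spectrum-valued functors, and Proposition \ref{prop:integral} begins in
the same way. The passage from exterior to polynomial algebras is the Koszul
duality of \cite{BGG78}, applied to group actions in \cite{GKM98}. For connected
groups, Koszul duality also underlies \cite{GS11}, and Heard \cite{Hea20} gives
an $\infty$-categorical treatment. Those two papers and \cite{GS14} use formality
of cochains on the classifying space where we use chains on the group; our
averaging over the component group is borrowed from \cite[Section 7]{GS14}.
Taggart \cite{Tag21} extends the method of \cite{Bar17} to other localisations.

\paragraph{Organisation}
Section \ref{sec:calc} fixes notation. Section \ref{sec:main} states the main
result, Theorem \ref{thm:main}, and deduces it from the propositions proved in
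the remaining sections. Sections \ref{sec:homog}, \ref{sec:rat} and
\ref{sec:alg} carry out the three stages in turn.

\section{Orthogonal calculus}\label{sec:calc}

We fix $n \geqslant 1$, as is implicit in the theorem of \cite{Bar17}. All
homology and cohomology is rational. Outside of explicit point-set and chain-level
constructions, limits, colimits and mapping spaces are taken in the homotopical
sense.

\subsection{Polynomial and homogeneous functors}

Write $\lcal$ for the topological category of finite dimensional subspaces of
$\rr^\infty$ and linear isometric embeddings, and $\jcal_0\Top$ for the category
of continuous functors from $\lcal$ to based spaces. Let $\gamma_i(U,V)$ be the
vector bundle on $\lcal(U,V)$ with fibre $\rr^i \otimes g(U)^\perp$ over $g$. It
has sphere bundle $S\gamma_i(U,V)$ and Thom space $\jcal_i(U,V)$. In particular
$\jcal_n(0,V)$ is the sphere $S^{nV}=S^{\rr^n \otimes V}$. For
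$F \in \jcal_0\Top$ put
\[
F^{(i)}(U)=\map(\jcal_i(U,-),F), \qquad
\tau_iF(U)=\map(S\gamma_{i+1}(U,-)_+,F).
\]
A Thom space is the cofibre of the projection of the sphere bundle, so there is a
fibre sequence
\begin{equation}\label{eq:fibre}
F^{(i+1)} \longrightarrow F \longrightarrow \tau_iF.
\end{equation}
The same formulae, with mapping spectra, apply to spectrum-valued functors.

\begin{definition}
Set $T_iF=\hocolim_k\tau_i^kF$. We call $F$ \textbf{$i$-polynomial} when
$F \to \tau_iF$ is an objectwise weak equivalence, and
\textbf{$n$-homogeneous} when it is $n$-polynomial with $T_{n-1}F \simeq *$.
A \textbf{rational $n$-homogeneous functor} is an $n$-homogeneous functor whose
values are $\h\qq$-local spaces in the sense of \cite{Bou75}.
\end{definition}

We use three basic facts due to Weiss. The last is needed only for
Corollary \ref{cor:objects}.
\begin{itemize}
\item[(W1)] The map $F \to T_iF$ is the universal map to an $i$-polynomial
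functor, and $i$-polynomial functors are $(i+1)$-polynomial
\cite[Theorem 6.3 and Proposition 5.4]{Wei95}, \cite{Wei98}.
\item[(W2)] If there is a constant $b$ such that $F(V) \to G(V)$ is
$((i+1)\dim V-b)$-connected for all $V$, then $T_iF \to T_iG$ is an equivalence
\cite[Lemma e.3]{Wei98}.
\item[(W3)] A map $F \to G$ of $n$-polynomial functors is an equivalence if its
fibre is trivial and $T_0G \simeq *$ \cite[Proposition 5.10]{Wei95}.
\end{itemize}

\begin{lemma}\label{lem:finite}
The functors $S\gamma_i(U,-)_+$ and $\jcal_i(U,-)$ are built from representable
functors by finite colimits. Hence $\tau_iF(U)$ and $F^{(i)}(U)$ are built from
values of $F$ by finite limits, naturally in $F$, and commute with filtered
colimits in $F$.
\end{lemma}
\begin{proof}
We treat the sphere bundles of $\xi=\rr^a \oplus \gamma_i(U,-)$, for all $a$ and
$U$, by induction on $i$. For $i=0$ we have $S^{a-1} \times \lcal(U,-)$. Let $q$ be
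the projection of $S\gamma_1(U,-)=\lcal(U \oplus \rr,-)$ to $\lcal(U,-)$. The
fibrewise join $S(\xi \oplus \gamma_1)$ is the pushout of
$S\xi \leftarrow S(q^*\xi) \to \lcal(U \oplus \rr,-)$, and
$q^*\xi=\rr^{a+i} \oplus \gamma_i(U \oplus \rr,-)$. This completes the induction.
\end{proof}

\subsection{The model structures}

The projective model structure on $\jcal_0\Top$ presents the $\infty$-category of
functors from $\lcal$ to based spaces \cite[Proposition 4.2.4.4]{HTT}. Its left
Bousfield localisation at the $T_n$-equivalences presents the full subcategory
$\pcal$ of $n$-polynomial functors. The model category $\homog$ is defined in
\cite[Section 6]{BO13} as the right Bousfield localisation of this at the objects
$\jcal_n(U,-)$. By the general theory of such localisations
\cite[Theorems 5.1.1 and 5.1.5]{Hir03}, it is right proper and simplicial, and it
presents the full subcategory
\[
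\hcal \subseteq \pcal
\quad \text{generated under colimits by the objects } T_n\jcal_n(U,-).
\]
The object of $\hcal$ represented by a functor $F$ is the coreflection of $T_nF$.

\begin{definition}[{\cite[Section 6]{Bar17}}]\label{def:model}
The \textbf{rational $n$-homogeneous model structure} $\homog_\qq$ is the left
Bousfield localisation of $\homog$ at the maps $\jcal_n(U,-) \wedge j$. Here $j$
runs over a set of inclusions of cell complexes which generate the acyclic
cofibrations of the $\h\qq$-local model structure on based spaces.
\end{definition}

We do not assume that this localisation exists; see
Proposition \ref{prop:model}.

\section{The rational classification theorem}\label{sec:main}

\subsection{The algebraic model}

Let $W=O(n)/SO(n)=\{1,w\}$ and
\[
R=\h^*(\B SO(n))=\qq[x_1,\dots,x_r].
\]
The generators are the Pontryagin classes $p_k$ with $2k<n$ and, if $n$ is even,
the Euler class. Thus $x_i$ has even cohomological degree $d_i \geqslant 2$, and
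$wx_i=\epsilon_ix_i$ where $\epsilon_i$ is $-1$ for the Euler class and $1$
otherwise. We grade homologically, so that $x_i$ lies in degree $-d_i$. Let
$\Lambda$ be the exterior algebra on classes $\lambda_i$ of degree $d_i-1$, with
$w\lambda_i=\epsilon_i\lambda_i$. The twisted group rings $R[W]$ and $\Lambda[W]$
have zero differential, and their modules are always differential graded.

An $R[W]$-module is \textbf{torsion} if every $x_i$ acts locally nilpotently. The
torsion modules form a model category $\tors R[W]\lmod$, with monomorphisms as
cofibrations and quasi-isomorphisms as weak equivalences
\cite[Section 8]{GS14}. We give $\Lambda[W]\lmod$ the usual projective model
structure, which is combinatorial.

\subsection{The main theorem}

\begin{theorem}[Barnes]\label{thm:main}
The model category $\homog_\qq$ exists, and there is a zig-zag of Quillen
equivalences
\[
\homog_\qq \ \simeq \ \tors \h^*(\B SO(n))[W]\lmod.
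\]
In particular, rational $n$-homogeneous functors up to objectwise weak equivalence
correspond bijectively to torsion modules up to quasi-isomorphism.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:model} and \ref{prop:formal}, the model categories
$\homog_\qq$ and $\Lambda[W]\lmod$ both present the $\infty$-category of modules
over $\h\qq \wedge O(n)_+$. By Lemma \ref{lem:comb}, the first is Quillen
equivalent to a combinatorial model category. Combinatorial model categories
which present equivalent $\infty$-categories are joined by a zig-zag of Quillen
equivalences (\cite[Theorem 1.1]{Dug01} and \cite[Remark A.3.7.7]{HTT}).
Proposition \ref{prop:koszul} adds a Quillen equivalence from $\Lambda[W]\lmod$ to
$\tors R[W]\lmod$. The last sentence follows by Corollary \ref{cor:objects}.
\end{proof}

\begin{ex}
The functor $V \mapsto S^{nV}$ corresponds to the free module $\Lambda[W]$, and so
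to the torsion module $\qq[W]$ in degree zero. In the normalisation of
\cite{Bar17} this module is suspended $\dim O(n)$ times. We make no further
comparison of the two equivalences.
\end{ex}

\section{Homogeneous functors}\label{sec:homog}

In this section we identify $\hcal$ with modules over the ring spectrum
$\sph[O(n)]=\Sigma^\infty O(n)_+$. Let $E$ be the spectrum-valued functor
$V \mapsto \Sigma^\infty S^{nV}$, on which $O(n)$ acts through $\rr^n$.

\subsection{The generator}

\begin{lemma}\label{lem:end}
The action map from $\sph[O(n)]$ to the endomorphism ring spectrum $E^{(n)}(0)$
of $E$ is an equivalence, and $E^{(n+1)} \simeq 0$.
\end{lemma}
\begin{proof}
Put $A_i(U)=\lcal(\rr^i,\rr^n)_+ \wedge S^{nU}$ and define pairings, natural in
$V$, by
\[
A_i(U) \wedge \jcal_i(U,V) \longrightarrow S^{nV}, \qquad
\langle (f,x),(g,y) \rangle=(1 \otimes g)x+(f \otimes 1)y.
\]
The two summands are orthogonal, so this is continuous at infinity. We claim that
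the adjoint maps $\Sigma^\infty A_i(U) \to E^{(i)}(U)$ are equivalences. The cases
$i=n$ and $i=n+1$ give the lemma, and the case $i=0$ is the Yoneda lemma.

For the inductive step let $v=(0,1) \in U \oplus \rr$, base $[0,\infty]$ at
$\infty$, and define
\begin{align*}
c &\colon [0,\infty] \wedge S^i \wedge \jcal_i(U \oplus \rr,V)
   \to \jcal_{i+1}(U,V), &
(t,z,g,y) &\mapsto (g|_U,\ y+(z,t) \otimes gv), \\
c' &\colon [0,\infty] \wedge S^i \wedge A_{i+1}(U) \to A_i(U \oplus \rr), &
(t,z,f,x) &\mapsto (f|_{\rr^i},\ x+f(z,t) \otimes v).
\end{align*}
At $t=0$, the map $c$ restricts to a map $\sigma$ into the subspace
$\jcal_i(U,V)$. Likewise $c'$ restricts to $s \circ (1 \wedge p)$, where
$p \colon A_{i+1}(U) \to A_i(U)$ forgets the last vector of a frame and $s$ embeds
$S^i \wedge A_i(U)$ by $(z,f,x) \mapsto (f,x+f(z) \otimes v)$. Every point outside
these two subspaces has exactly one preimage under $c$ or $c'$, and these preimages
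are precisely the non-base points with $t>0$. Indeed, a non-zero vector in
$g(U)^\perp$, or in $f(\rr^i)^\perp$, is uniquely $t$ times a unit vector, and that
unit vector extends the frame. All the spaces are compact Hausdorff, so
$\jcal_{i+1}(U,-)$ is the mapping cone of $\sigma$ and $A_i(U \oplus \rr)$ is the
mapping cone of $1 \wedge p$. Hence the rows below are fibre sequences.
\[
\xymatrix@R-0.2cm{
\Sigma^\infty A_{i+1}(U) \ar[r]^-{p} \ar[d] &
\Sigma^\infty A_i(U) \ar[r]^-{s} \ar[d] &
\Omega^i\Sigma^\infty A_i(U \oplus \rr) \ar[d] \\
E^{(i+1)}(U) \ar[r] &
E^{(i)}(U) \ar[r]^-{\sigma^*} &
\Omega^iE^{(i)}(U \oplus \rr)
}
\]
The squares commute by the formula for the pairing. The null-homotopies $c'$ and
$c$ of the two rows also correspond, since
\[
\langle c'(t,z,f,x),(g,y) \rangle
=(1 \otimes g)x+(f \otimes 1)y+f(z,t) \otimes gv
=\langle (f,x),c(t,z,g,y) \rangle.
\]
So this is a map of fibre sequences, and the claim for $i$ implies the claim for
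$i+1$.
\end{proof}

\subsection{From spectra to spaces}

\begin{proposition}\label{prop:integral}
Let $\dcal$ be the localising subcategory of spectrum-valued functors generated by
$E$. Then $\dcal$ is equivalent to the $\infty$-category of $\sph[O(n)]$-modules,
and $\Omega^\infty$ is an equivalence from $\dcal$ to $\hcal$.
\end{proposition}
\begin{proof}
A presentable stable $\infty$-category with a compact generator is equivalent to
modules over the endomorphisms of the generator \cite{SS03},
\cite[Theorem 7.1.2.1]{HA}. As $E$ is compact by Lemma \ref{lem:finite}, the first
statement follows from Lemma \ref{lem:end}. (Inversion in $O(n)$ identifies left
and right modules.) The same two lemmas show that $X^{(n+1)} \simeq 0$ for all
$X \in \dcal$. So by \eqref{eq:fibre} we have a functor
$\Omega^\infty \colon \dcal \to \pcal$, and it preserves filtered colimits and the
zero object.

We claim that it preserves all colimits. Since $\dcal$ is the ind-completion of the
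stable subcategory generated by $E$, it is enough to consider a pushout square in
that subcategory \cite[Proposition 5.5.1.9]{HTT}. There is a $b$ such that, for
every $V$, applying $\Omega^\infty$ gives a cartesian square of
$(n\dim V-b)$-connected spaces. By the dual Blakers--Massey theorem, the map from
the pushout to the last corner is $2(n\dim V-b)$-connected. As
$2n \geqslant n+1$, it is a $T_n$-equivalence by (W2). So the square is a pushout
in $\pcal$, as claimed.

Next put $E_U=\Sigma^{-nU}E$, and consider the projection and its stable adjoint
\[
\nu \colon S^{nU} \wedge \jcal_n(U,V) \cong \lcal(U,V)_+ \wedge S^{nV} \to S^{nV},
\qquad
\tilde\nu \colon \jcal_n(U,V) \to \Omega^\infty E_U(V).
\]
The Stiefel manifold $\lcal(U,V)$ is $(\dim V-\dim U-1)$-connected, so $\nu$ is
$((n+1)\dim V-\dim U)$-connected. By Freudenthal's theorem
$\jcal_n(U,V) \to \Omega^\infty\Sigma^\infty\jcal_n(U,V)$ is
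$(2n(\dim V-\dim U)-1)$-connected. So for fixed $U$ both $\nu$ and $\tilde\nu$ are
$T_n$-equivalences, again by (W2). For $Y \in \dcal$, adjunction identifies the
composite
\[
\map(E_U,Y) \longrightarrow \map(\Omega^\infty E_U,\Omega^\infty Y)
\xrightarrow{\ \tilde\nu^*\ } \map(\jcal_n(U,-),\Omega^\infty Y)
\]
with $\map(\nu,\Omega^\infty\Sigma^{nU}Y)$. The composite and $\tilde\nu^*$ are
therefore equivalences, and so is the first map. The objects $E_U$ generate
$\dcal$ under colimits, so $\Omega^\infty$ is fully faithful. Its image is the
subcategory of $\pcal$ generated under colimits by the objects
$\Omega^\infty E_U \simeq T_n\jcal_n(U,-)$, which is $\hcal$.
\end{proof}

Thus every $F \in \jcal_0\Top$ determines an $\sph[O(n)]$-module $\Theta_F$, and the
weak equivalences of $\homog$ are the isomorphisms on $\pi_*\Theta$. Mapping out of
$T_n\jcal_n(U,-)$ gives an equivalence, natural in $F$,
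\begin{equation}\label{eq:theta}
(T_nF)^{(n)}(U) \simeq \Omega^\infty\Sigma^{nU}\Theta_F.
\end{equation}

\section{Rational homogeneous functors}\label{sec:rat}

\subsection{The rational model structure}

We rationalise $\Theta_F$ by killing Moore spaces in $F$, in the manner of
Anderson \cite{And72}.

\begin{lemma}\label{lem:Q}
There is an endofunctor $Q$ of the category $\jcal_0\Top$ and a natural map
$\alpha \colon F \to QF$ which exhibits $\pi_*\Theta_{QF}$ as
$\pi_*\Theta_F \otimes \qq$.
\end{lemma}
\begin{proof}
Let $P$ run over the Moore spaces $S^k \cup_m e^{k+1}$ with $k,m \geqslant 2$.
Attach a cone to $F$ along every map $\jcal_0(U,-) \wedge P \to F$, repeat this
countably often, and let $QF$ be the union. By compactness every based map
$P \to QF(V)$ is null. So multiplication by $m$ is injective on $\pi_kQF(V)$ and
surjective on $\pi_{k+1}QF(V)$, and these groups are rational in degrees at
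least $3$.

At a given $V$, each step cones off a simply connected, rationally acyclic space.
This changes neither the fundamental group of the base component nor the rational
homology of its universal cover. By Serre's theorem, $F(V) \to QF(V)$ therefore
rationalises $\pi_k$ for all $k \geqslant 3$. This property of a based map is
preserved by filtered colimits and, by the five lemma, by finite limits. By
Lemma \ref{lem:finite} it holds for $(T_nF)^{(n)}(U) \to (T_nQF)^{(n)}(U)$. Now
apply \eqref{eq:theta} with $\dim U$ arbitrarily large.
\end{proof}

We use the Bousfield--Friedlander theorem in the following form
\cite[Theorem 9.3]{Bou01}, \cite[Theorem 1.1 and Lemma 2.5]{Sta08}. Let $Q$ be an
endofunctor of a right proper model category which preserves weak equivalences, and
let $\alpha \colon \mathrm{Id} \to Q$ be such that $Q\alpha$ and $\alpha Q$ are weak
equivalences. Call $f$ a $Q$-equivalence if $Qf$ is a weak equivalence, and suppose
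that these maps are stable under pullback along fibrations. Then they are the weak
equivalences of a model structure with the original cofibrations. Its fibrant
objects are the original fibrant objects at which $\alpha$ is a weak equivalence.

\begin{proposition}\label{prop:model}
The model structure $\homog_\qq$ exists. Its fibrant objects are the
$n$-polynomial functors $F$ with $\pi_*\Theta_F$ rational, and it presents the
$\infty$-category of modules over $\h\qq \wedge O(n)_+$.
\end{proposition}
\begin{proof}
Apply the theorem to $\homog$ and the functor of Lemma \ref{lem:Q}. The
$Q$-equivalences are the isomorphisms on $\pi_*\Theta \otimes \qq$, so the conditions
on $Q$ and $\alpha$ hold. By right properness a pullback along a fibration gives a
cartesian square of modules, so the pullback condition holds too. The resulting
model structure has the stated fibrant objects. It presents the rational
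$\sph[O(n)]$-modules, that is, the $\h\qq \wedge O(n)_+$-modules.

To see that this is the localisation of Definition \ref{def:model}, we check that
the local objects agree. By adjunction, an $n$-polynomial $F$ is local for the maps
$\jcal_n(U,-) \wedge j$ exactly when every $F^{(n)}(U)$ is $\h\qq$-local. An infinite
loop space is $\h\qq$-local exactly when its homotopy groups in positive degrees are
rational \cite[Sections 4 and 5]{Bou75}. By \eqref{eq:theta}, the condition says that
$\pi_*\Theta_F$ is rational.
\end{proof}

The category of topological spaces is not locally presentable, so we need one
formal step. It follows Dugger's method of presentations \cite{Dug01}.

\begin{lemma}\label{lem:comb}
There is a Quillen equivalence between $\homog_\qq$ and a combinatorial model
category.
\end{lemma}
\begin{proof}
Let $\ccal$ be a small full simplicial subcategory of $\homog$ consisting of
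cofibrant-fibrant representatives of all the compact objects of $\hcal$. Then
$F \mapsto \map(-,F)$ is a right Quillen functor from $\homog$, and hence from
$\homog_\qq$, to the projective model structure on simplicial presheaves on
$\ccal$. On $\hcal$ it induces the restricted Yoneda functor, which is fully faithful
and preserves filtered colimits because $\hcal$ is compactly generated. Rational
modules are closed under filtered colimits, so they embed as an accessible
reflective subcategory of presheaves. Such a subcategory consists of the $S$-local
objects for a set of maps $S$ \cite[Proposition 5.5.4.2]{HTT}. The derived left
adjoint inverts $S$, so the Quillen adjunction descends to the localisation of
presheaves at $S$ \cite[Theorem 3.3.20]{Hir03}, which is combinatorial. The derived
right adjoint is now fully faithful and essentially surjective.
\end{proof}

\subsection{The cofibrant-fibrant objects}

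The next result is not needed for the Quillen equivalence. It confirms that the
model category describes the intended functors.

\begin{corollary}\label{cor:objects}
Up to objectwise weak equivalence, the cofibrant-fibrant objects of $\homog_\qq$ are
exactly the rational $n$-homogeneous functors. A weak equivalence between
cofibrant-fibrant objects is an objectwise weak equivalence.
\end{corollary}
\begin{proof}
The left adjoint $T_{n-1}$ kills $\jcal_n(U,-)$ by (W2), so objects of $\hcal$ are
$n$-homogeneous. Conversely let $F$ be $n$-homogeneous, with coreflection
$F' \to F$ into $\hcal$. The fibre $G$ of this map is $n$-homogeneous and
$G^{(n)} \simeq *$. By \eqref{eq:fibre} the functor $\Omega G$ is
$(n-1)$-polynomial, so $\Omega G \simeq \Omega T_{n-1}G \simeq *$. Applying (W3) to
$* \to G$ and then to $F' \to F$ shows that $F \in \hcal$.

Now write $F \simeq \Omega^\infty X$ with $X \in \dcal$. If $\Theta_F$ is rational
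then non-zero integers act invertibly on $X$, so each $F(V)$ is $\h\qq$-local. If each
$F(V)$ is $\h\qq$-local then so is the limit $F^{(n)}(U)$, and $\Theta_F$ is rational
by \eqref{eq:theta}. The last statement holds because the rational objects of
$\hcal$ form a full subcategory of the $\infty$-category of all functors.
\end{proof}

\section{The algebraic categories}\label{sec:alg}

\subsection{Chains on the orthogonal group}

For a simplicial group $\Gamma$, let $N_*\Gamma$ be the algebra of normalised rational
chains, with product induced by the shuffle map. The monoidal equivalence between
$\h\qq$-modules and rational chain complexes takes $\h\qq \wedge \Gamma_+$ to
$N_*\Gamma$. Hence the projective model structure on $N_*\Gamma$-modules presents the
$\h\qq \wedge \Gamma_+$-modules; see \cite{Shi07} and
\cite[Theorems 7.1.2.13 and 4.3.3.17]{HA}.

\begin{proposition}\label{prop:formal}
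The model category $\Lambda[W]\lmod$ presents the $\infty$-category of modules over
$\h\qq \wedge O(n)_+$.
\end{proposition}
\begin{proof}
Let $\qq_i$ denote $\qq$ with $w$ acting by $\epsilon_i$, and let $A$ be the connected
simplicial $\qq[W]$-module $\prod_iK(\qq_i,d_i-1)$. Lifts of $\B O(n) \to \B W$ to
$\B(A \rtimes W)=(\B A)_{hW}$ are classified by the twisted cohomology groups
\[
\prod_i\h^{d_i}(\B O(n);\qq_i) \cong
\prod_i\bigl(\h^{d_i}(\B SO(n)) \otimes \qq_i\bigr)^W,
\]
where the isomorphism comes from the transfer. Take the lift given by
$(x_1,\dots,x_r)$. On fibres over $\B W$ it is the map
$\B SO(n) \to \prod_iK(\qq,d_i)$ classifying the polynomial generators, which is a
rational equivalence of simply connected spaces. Looping the lift gives a map of
$E_1$-groups $O(n) \to A \rtimes W$ which is bijective on components and a rational
homology isomorphism on each of them. Therefore
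\[
\h\qq \wedge O(n)_+ \simeq \h\qq \wedge (A \rtimes W)_+
\]
as ring spectra.

Since $A$ is abelian, $N_*A$ is strictly graded commutative. Each factor of $A$ has the
rational homology of an odd sphere, so $\h_*(A)=\Lambda$. By averaging over $W$, choose
cycles $z_i$ representing $\lambda_i$ with $wz_i=\epsilon_iz_i$. They have odd degree,
so they anticommute and square to zero. Hence $\lambda_i \mapsto z_i$ defines a
quasi-isomorphism of algebras
\[
\Lambda[W] \longrightarrow (N_*A)[W]=N_*(A \rtimes W),
\]
and this induces a Quillen equivalence of module categories.
\end{proof}

\subsection{The Quillen equivalence with torsion modules}

Let $C=\qq[y_1,\dots,y_r]$, with $y_i$ in degree $d_i$ and $wy_i=\epsilon_iy_i$. It is
a torsion $R[W]$-module with $x_i$ acting as $\partial_i=\partial/\partial y_i$. For a
$\Lambda[W]$-module $N$ and a torsion $R[W]$-module $M$ define
\[
\Phi N=\Bigl(C \otimes N,\ 1 \otimes d+\sum_i\partial_i \otimes \lambda_i\Bigr), \qquad
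\Psi M=\Bigl(\Lambda \otimes M,\ 1 \otimes d-\sum_i\lambda_i \otimes x_i\Bigr).
\]
The usual sign rule applies, $R$ and $\Lambda$ act on the first factors, and $W$ acts
diagonally. Then $\Phi N$ is a torsion $R[W]$-module and $\Psi M$ is a
$\Lambda[W]$-module.

\begin{proposition}\label{prop:koszul}
The functor $\Phi \colon \Lambda[W]\lmod \to \tors R[W]\lmod$ is a left Quillen
equivalence.
\end{proposition}
\begin{proof}
Both $\Phi$ and $\Psi$ are exact. They preserve quasi-isomorphisms, as one sees from
the increasing filtration of $C$ by polynomial degree and the finite filtration of
$\Lambda$ by powers of its augmentation ideal $I$. The functor $\Phi$ has right
adjoint $\Hom_{R[W]}(\Phi(\Lambda[W]),-)$. Projective cofibrations are monomorphisms,
so $\Phi$ is left Quillen. It remains to show that $\Phi$ and $\Psi$ are inverse up to
natural quasi-isomorphism.

Let $K=(C \otimes \Lambda,\sum_i\lambda_i\partial_i)$. This is the polynomial de Rham
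complex, with $\lambda_i$ in the role of $dy_i$, so its homology is $\qq$ by the
Poincar\'e lemma.

The differential of $\Phi\Psi M=C \otimes \Lambda \otimes M$ is
$d+\sum_i\lambda_i(\partial_i-x_i)$, where $d$ and $x_i$ act on $M$. As $M$ is torsion,
$\theta=\exp(\sum_iy_ix_i)$ is a well-defined linear automorphism of degree zero. It
commutes with $d$, $\lambda_i$, $x_i$ and $w$, and satisfies
\[
(\partial_i-x_i)\theta=\theta\partial_i.
\]
So $\theta$ is an isomorphism of complexes $K \otimes M \to \Phi\Psi M$, and
$m \mapsto \theta(1 \otimes 1 \otimes m)$ is a natural quasi-isomorphism
$M \to \Phi\Psi M$. It is $W$-equivariant, and the displayed identity shows that it is
$R$-linear.

In the other direction, $a \otimes f \otimes u \mapsto f(0)\,au$ is a natural map of
$\Lambda[W]$-modules from $\Psi\Phi N=\Lambda \otimes C \otimes N$ to $N$. It is a
chain map because the images of the two twisting terms cancel. If $IN=0$ it is the
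augmentation $K \otimes N \to N$, up to the sign of the differential of $K$, and so is
a quasi-isomorphism. The general case follows by the five lemma from the finite
filtration of $N$ by the submodules $I^kN$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
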